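\documentclass[12pt,a4paper]{article}
\usepackage{amssymb}
\usepackage{amsmath}
\def\CC{\mathbb{C}}
\def\O{{\mathcal O}}
\def\mm{{\mathfrak m}}
\def\f{\varphi}
\def\p{\partial}
\def\o{\omega}
\def\l{\lambda}
\def\cs{{\check s}}
\def\cM{{\check M}}
\def\cL{{\check L}}
\def\cP{{\check P}}
\def\Striv{\Sigma_{\rm t}}
\def\Sint{\Sigma_{\rm i}}
\def\Sfull{\Sigma_{\rm f}}
\def\Pf{\operatorname{Pf}}
\def\SL{\operatorname{SL}}
\def\SO{\operatorname{SO}}
\def\GL{\operatorname{GL}}
\def\PGL{\operatorname{PGL}}
\def\Sk{\operatorname{Sk}}
\def\Sq{\operatorname{Sq}}
\def\tr{\operatorname{tr}}
\def\im{\operatorname{im}}
\def\rk{\operatorname{rank}}
\def\diag{\operatorname{diag}}
\def\qed{\hfill{$\Box$}\medskip}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
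\newtheorem{rem}[theorem]{Remark}

\begin{document}

\title{{\bf Simple families of skew-symmetric matrices: \\ a short proof of the classification}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Bruce, Goryunov and Haslinger proved that the simple singularities of families of complex skew-symmetric matrices of even size correspond bijectively, through three kinds of suspension, to the simple singularities of families of square matrices. We give a shorter proof of their theorem. It does not use the classification of matrix pencils, does not normalise higher terms separately for each linear part, and does not follow individual adjacencies. The suspended forms come from three lemmas of linear algebra, and all the moduli are found in 2-jets.
\end{abstract}

The local study of matrices depending on parameters begins with the simple singularities, those near which only finitely many equivalence classes occur. Bruce \cite{B} listed them for symmetric matrices, and Bruce and Tari \cite{BT} for arbitrary square ones. Haslinger \cite{H} dealt with skew-symmetric $4\times4$ matrices in two parameters. The skew-symmetric problem was then solved in all even sizes by Bruce, Goryunov and Haslinger \cite{BGH}. They found that every simple skew-symmetric family is a suspension of a simple square family of half the size.

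Their proof is the only one we know. It runs through the possible linear parts, using the classification of skew-symmetric pencils, and reduces the higher terms for each of them by a separate calculation. It then excludes adjacencies to non-simple germs by inspecting the classification trees of \cite{BT} and the bifurcations studied in \cite{G}.

We prove the same theorem without these calculations. One argument with cyclic subspaces splits all the relevant two-parameter $6\times6$ families at once. The $4\times4$ families in few parameters split because their entries generate a small ideal. All full suspensions, of whatever size, are governed by one linear identity, which yields both the reduction and the absence of non-simple neighbours. From the Bruce--Tari list we need only the two properties stated in Theorem \ref{TBT}. The other results we quote are classical. Among them, the finiteness theorem of Greuel and Kn\"orrer for modules over simple curves, the Krull--Schmidt theorem and the conjugacy of maximal tori are not used in \cite{BGH}.

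The suspensions, the rank count of Section \ref{Srank}, the use of the Pfaffian to detect moduli and the use of versality in Lemma \ref{Lprep} are ideas of \cite{BGH}, which builds on \cite{B,BT,H}. Other borrowed ideas are credited where they appear. No result of \cite{BGH} is assumed.

\medskip
The plan is as follows.

Section \ref{Seq} fixes the terminology, and Section \ref{Ssq} records what we need about square matrices. In Section \ref{Scor} we define the suspensions and state the classification, Theorem \ref{Tmain}.

Section \ref{Sdim} finds the conditions that simplicity imposes on the linear part of a family. Section \ref{Sred} shows that these conditions make the family a suspension.

In Section \ref{Sbij} we prove that the suspensions are injective on simple classes and preserve simplicity, and we assemble the proof of the theorem.

\section{Matrix families and their equivalences} \label{Seq}

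Let $\Sq_k$ be the space of complex $k\times k$ matrices and $\Sk_n$ the space of skew-symmetric $n\times n$ matrices. We put $N=\dim\Sk_{2k}=k(2k-1)$ and $J_{2k}=J_2\oplus\dots\oplus J_2$, where $J_2=\left(\begin{smallmatrix}0&1\\-1&0\end{smallmatrix}\right)$. The ring of holomorphic germs on $(\CC^s,0)$ is $\O=\O_s$, with maximal ideal $\mm$. We write $M$ for germs with values in $\Sk_{2k}$ and $\cM$ for germs with values in $\Sq_k$.

The {\em $\Sk$-} and {\em $\Sq$-equivalences} are the relations
$$
M'\circ\f=AMA^\top \qquad\mbox{and}\qquad \cM'\circ\f=A_1\cM A_2^\top ,
$$
where $\f$ is a biholomorphism germ of the source and $A,A_1,A_2$ are invertible matrices over $\O$. The {\em $\Sq^\top$-equivalence} also allows transposition. The contact classes of $\Pf\circ M$ and $\det\circ\cM$ are invariants. Modulo $\mm^{r+1}$, the equivalences form a linear algebraic group acting on $r$-jets.

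The extended tangent spaces are the $\O$-modules
$$
TM=\O\left<\p M/\p x_i,\ XM+MX^\top\right>,\qquad
T\cM=\O\left<\p\cM/\p x_i,\ X\cM,\ \cM X\right>,
$$
where $X$ runs over the constant square matrices. Their codimensions are the Tjurina numbers $\tau$. To obtain the tangent spaces to the orbits, one takes the coefficients of the derivatives in $\mm$. Every $M$ is equivalent to a germ $M_0\oplus J_{2l}$ with $M_0(0)=0$ and $\tau(M_0)=\tau(M)$.

A germ is {\em simple} if, for some $r$, the germs with $r$-jets close to its own fall into finitely many equivalence classes. These nearby germs need not vanish at the origin, so adjacencies to lower matrix coranks are included. We use the standard consequences of the determinacy and versality theorems \cite{D}. A simple germ has $\tau<\infty$. A germ with $\tau<\infty$ is finitely determined, and a deformation of it is versal if the initial velocities span the quotient by the extended tangent space. For such a germ, simplicity is equivalent to each of the following conditions:
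\begin{itemize}
\item[(S1)] for every $r$, some neighbourhood of its $r$-jet meets finitely many orbits;
\item[(S2)] the members of a small representative of its versal deformation have only finitely many inequivalent germs at points near the origin.
\end{itemize}

When $M(0)=0$ we write $M=L+Q+\dots$, with $L$ linear and $Q$ quadratic. The {\em annihilator} of $M$ is
$$
P=\{Y\in\Sk_{2k}:\ \tr(Y^\top L(x))=0 \mbox{ for all } x\}.
$$
An equivalence with $A(0)=a$ acts on it by $Y\mapsto (a^\top)^{-1}Ya^{-1}$. The linear part $\cL$ and the annihilator $\cP\subset\Sq_k$ of a square family are defined in the same way.

\section{Simple families of square matrices} \label{Ssq}

The list of simple germs $(\CC^\cs,0)\to(\Sq_k,0)$ found in \cite{BT} has six parts. In the numbering of \cite[Theorem 2.1]{BGH}, they are: (1) one-parameter germs; (2) submersions; (3) germs whose derivative has target corank one; (4) germs with $k=3$, $\cs=7$; (5) the remaining germs with $k=2$; (6) germs with $k=3$, $\cs=2$. The following properties can be read off the normal forms.

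\begin{theorem} \label{TBT} {\em \cite{BT}}
Let $\cM:(\CC^\cs,0)\to(\Sq_k,0)$ be simple, $k\ge2$.

{\em (i)} If $\cs=2$, then $\det\circ\cM$ has a singularity of type $A$, $D$ or $E$.

{\em (ii)} If $k\ge3$ and $\cs\ge3$ then, up to equivalence, either $\cP=0$, or $\cP$ is spanned by $I_k$ or by $I_{k-1}\oplus0$, or $k=3$ and $\cP$ is one of the pencils
$$
\begin{pmatrix}a&-b&0\\ b&a&0\\ 0&0&b\end{pmatrix},\qquad
\begin{pmatrix}a&0&0\\ b&a&0\\ 0&0&b\end{pmatrix},\qquad
\begin{pmatrix}a&0&0\\ b&a&0\\ 0&b&a\end{pmatrix}.
$$
\end{theorem}

All that matters in (ii) is that the non-zero elements of $\cP$ have corank at most one, and that each pencil contains an invertible matrix.

We also need a fact about simple plane curves.

\begin{theorem} \label{TGK} {\em \cite{GK}}
If $f\in\O_2$ is of type $A$, $D$ or $E$, then the ring $\O_2/(f)$ has only finitely many isomorphism classes of torsion-free modules with a given finite number of generators.
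\end{theorem}

It does not matter here whether the series are convergent or formal, since finitely generated modules with isomorphic completions are isomorphic.

A square matrix with entries in $\mm$ and non-zero determinant is a minimal free resolution of its cokernel. Hence the cokernel determines the matrix up to invertible factors on both sides, and a direct decomposition of the cokernel splits the matrix into square blocks. Over $\O_2$ the cokernel has depth one, so it is a torsion-free module on the curve $\det=0$. This gives

\begin{corollary} \label{CGK}
Only finitely many $\Sq$-classes of germs $(\CC^2,0)\to(\Sq_k,0)$ have a determinant of a given type $A_\mu$, $D_\mu$ or $E_\mu$.
\end{corollary}

\section{Correspondence between square and \\ skew-symmetric families} \label{Scor}

\subsection{Suspensions}

\begin{definition} {\em \cite{BGH,H}
The {\em trivial}, {\em intermediate} and {\em full suspensions} of $\cM(x)$ are
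$$
\Striv\cM=\begin{pmatrix}0&\cM\\-\cM^\top&0\end{pmatrix},\qquad
\Sint\cM=\Striv\cM+zJ_4,\qquad
\Sfull\cM=\begin{pmatrix}V&\cM\\-\cM^\top&W\end{pmatrix}.
$$
The second is defined only for $k=2$. The {\em suspending variables} $z\in\CC$ and $V,W\in\Sk_k$ are new parameters.}
\end{definition}

For $k=2$ it helps to use the Pfaffian as a non-degenerate quadratic form on $\Sk_4\cong\CC^6$. Since $\SL_4\to\SO_6$ is a covering, an $\Sk$-equivalence then amounts to a change of source coordinates, a multiplication by a unit, and an element of $\SO_6(\O)$. The subspace $\Striv(\Sq_2)\cong\CC^4$ is the orthogonal complement of the orthonormal pair
$$
e=J_4,\qquad e'=iJ_2\oplus(-iJ_2).
$$
Thus $\Sint\cM=\Striv\cM+ze$ and $\Sfull\cM=\Striv\cM+ze+we'$.

The next lemma does not assume $\cM(0)=0$. Its second part uses the tangent space argument of Richardson \cite{R}.

\begin{lemma} \label{Lsus}
Let $\Sigma$ be any of the three suspensions.

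{\em (i)} $\Sq^\top$-equivalent germs have $\Sk$-equivalent suspensions.

{\em (ii)} If $\Sigma\cM$ is simple, then so is $\cM$.
\end{lemma}

{\em Proof.} (i) The matrix $A_1\oplus A_2$ replaces $\cM$ by $A_1\cM A_2^\top$, and $\left(\begin{smallmatrix}0&I\\-I&0\end{smallmatrix}\right)$ replaces it by $\cM^\top$. A change of the suspending variables restores the diagonal blocks. In the intermediate case one first passes to $cA_1$ and $c^{-1}A_2$, with the unit $c$ chosen to make their determinants equal.

(ii) Let $\rho$ take the upper right block of a skew-symmetric family and set the suspending variables to zero. It maps $T(\Sigma\cM)$ into $T\cM$, so $\tau(\cM)\le\tau(\Sigma\cM)<\infty$. It does the same for the tangent spaces to the orbits, at every germ.

Take an orbit of $r$-jets of skew-symmetric families, and let $Z$ be its inverse image under the affine map $\Sigma$. If $v$ is tangent to $Z$, then $v=\rho(d\Sigma(v))$ is tangent to an $\Sq$-orbit. So every $\Sq$-orbit in the algebraic variety $Z$ is open in it, and there are finitely many of them. Hence (S1) for $\Sigma\cM$ implies (S1) for $\cM$. \qed

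\subsection{The classification}

\begin{theorem} \label{Tmain} {\em \cite[Theorem 3.7]{BGH}}
Simple germs $(\CC^s,0)\to(\Sk_{2k},0)$ exist only for the pairs $(k,s)$ in the table below. In each row, the suspension shown is a bijection from the $\Sq^\top$-classes of simple germs $(\CC^\cs,0)\to(\Sq_k,0)$ onto the $\Sk$-classes of simple germs $(\CC^s,0)\to(\Sk_{2k},0)$.
$$
\begin{array}{c|c|c|c|c}
\hline
k & s & \cs & \mbox{suspension} & \mbox{part of the list}\\
\hline\hline
\mbox{any} & 1 & 1 & \mbox{trivial} & (1)\\
1 & \mbox{any} & s & \mbox{trivial}=\mbox{full} & \\
2 & 2 & 2 & \mbox{trivial} & (5)\\
2 & 3 & 2 & \mbox{intermediate} & (5)\\
2 & \ge4 & s-2 & \mbox{full} & (2),(3),(5)\\
3 & 2 & 2 & \mbox{trivial} & (6)\\
3 & 13 & 7 & \mbox{full} & (4)\\
\ge3 & \ge N-1 & s-k(k-1) & \mbox{full} & (2),(3)\\
\hline
\end{array}
$$
\end{theorem}

The last column only indicates where the square germs of these dimensions are found in the Bruce--Tari list.

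The first two rows are immediate. For $k=1$ both equivalences are the contact equivalence of functions. For $s=1$ a square germ has a Smith form $\diag(x^{a_1},\dots,x^{a_k})$, with invariant exponents $1\le a_1\le\dots\le a_k\le\infty$. In a skew-symmetric germ, an entry of least order splits off a $2\times2$ block. By induction the germ is equivalent to $x^{a_1}J_2\oplus\dots\oplus x^{a_k}J_2$ (cf.\ \cite{H}), and so to the trivial suspension of a unique Smith form. In both settings a germ is simple exactly when $a_k<\infty$: the sum of the exponents does not grow under perturbation, while an infinite exponent can be replaced by arbitrarily large finite ones.

From now on $k\ge2$ and $s\ge2$.

\section{Constraints on the linear part} \label{Sdim}

\begin{prop} \label{Pdim}
A simple germ $M:(\CC^s,0)\to(\Sk_{2k},0)$ satisfies one of the following conditions:
\begin{itemize}
\item[a)] $k=2$, $s=2$ and $L\ne0$;
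\item[b)] $k=2$, $s=3$, $\Pf\circ L\ne0$ and $\rk L\ge2$;
\item[c)] $k=3$, $s=2$ and $\Pf\circ L\ne0$;
\item[d)] $k=2$, $s\ge4$ and the quadratic form $\Pf\circ L$ has rank at least $2$;
\item[e)] $k\ge3$, $\dim P\le1$, and non-zero elements of $P$ have corank at most $2$;
\item[f)] $k=3$, $s=13$, $\dim P=2$, $\Pf|_P\ne0$, and non-zero elements of $P$ have corank at most $2$.
\end{itemize}
\end{prop}

The proof occupies this section and rests on two observations. First, germs close to a simple one are simple, so we may perturb $L$. Second, for a fixed $L$, an open set of quadratic parts $Q$ meets only finitely many orbits of the group of equivalences preserving $L$. So the identity component $G_L$ of this group has a dense orbit in the space of all $Q$.

To exclude $L$, we attach to $Q$ a form which is {\em arbitrary}, meaning that it runs over a whole vector space as $Q$ varies. We then check that $G_L$ acts on that space without a dense orbit. For instance, it suffices to find an arbitrary binary form of degree $d\ge4$ defined up to $\GL_2$, since $d+1>4$. Constant factors in the forms can be absorbed into the linear substitutions.

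For $X\in\Sk_6$, let $X^\#\in\Sk_6$ be the matrix of signed $4\times4$ Pfaffians, so that
$$
XX^\#=\Pf(X)I \qquad\mbox{and}\qquad d\Pf_X(X')={\textstyle\frac12}\tr(X^\#X').
$$
It vanishes exactly when $\rk X\le2$. We shall twice use the elementary fact that
\begin{itemize}
\item[($\dagger$)] a space of binary quadratic forms with no common zero contains the squares of two independent linear forms.
\end{itemize}

\subsection{The rank} \label{Srank}

Let $k\ge3$ and $r=\rk L$. The group $\PGL_{2k}$ must have an open orbit in the Grassmannian containing $\im L$, so $r(N-r)\le4k^2-1$. This excludes $3\le r\le N-3$, because
$$
3(N-3)-(4k^2-1)=2k^2-3k-8>0 .
$$
For $k\ge4$ the ranks $2$ and $N-2$ are excluded as well. Indeed, one of the spaces $\im L$ and $P$ is then a plane, and block-diagonal matrices show that a generic binary form of degree $k$ is the restriction of $\Pf$ to some plane.

A perturbation raises $r$ to any larger value not exceeding $\min(s,N)$. Therefore only three possibilities remain for $k\ge3$:
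$$
k=3,\ s=2;\qquad\quad \dim P\le1;\qquad\quad k=3,\ \dim P=2 .
$$

\subsection{Moduli in the Pfaffian} \label{SPf}

Here we prove the conditions in a)--d).

If $k=s=2$ and $L=0$, then $\Pf\circ M$ starts with the arbitrary binary quartic $\Pf\circ Q$.

If $k=2$, $s=3$, $\Pf\circ L\ne0$ and $\rk L=1$, we may take $L=ze$. By the splitting lemma for functions, $\Pf\circ M$ is equivalent to $z^2+f(x,y)$. Here $f$ starts with the Pfaffian of the component of $Q(x,y,0)$ orthogonal to $e$, which is again an arbitrary quartic.

Let $k=3$, $s=2$ and $\Pf\circ L=0$. This is a system of four equations on $L$, so every component of its solution set has codimension at most $4$. Matrices of rank at most $2$ have codimension $6$ in $\Sk_6$, so the maps $L$ taking such a value at some $x\ne0$ have codimension at least $5$. Perturbing within the solution set, we get $L(x)^\#\ne0$ for all $x\ne0$. Now $\Pf\circ M$ starts with $\frac12\tr(L^\#Q)$, which is an arbitrary quartic by ($\dagger$).

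It remains to exclude the case where $k=2$, the form $\Pf\circ L$ has rank $h\le1$, and its kernel $Z$ has dimension $n=s-h\ge3$. The image of $L$ lies in a $3$-dimensional subspace on which $\Pf$ has rank $h$, and we perturb $L$ to have this subspace as its image. Then $\ker L$ has codimension $3-h$ in $Z$. The cubic part of $\Pf\circ M$, restricted to $Z$, is an arbitrary cubic vanishing on $\ker L$. The group $G_L$ changes it only by linear maps of $Z$ preserving $\ker L$. If $h=1$, these cubics form a space of dimension $\binom{n+2}3-\binom n3=n^2$, and the group has dimension less than $n^2$. If $h=0$, the space has dimension greater than $n^2$, and the group at most $n^2$. In neither case is there a dense orbit.

\begin{rem} \label{RADE} {\em
Let $(k,s)$ be $(2,2)$, $(2,3)$ or $(3,2)$. If the corresponding condition a), b) or c) fails, then the function $\Pf\circ M$ has corank $3$, or has corank $2$ and a residual part of order at least $4$. So these conditions hold whenever $\Pf\circ M$ is of type $A$, $D$ or $E$.}
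\end{rem}

\subsection{Moduli on the annihilator}

Let $k\ge3$ and $\dim P\le2$. To prove e) and f) we use one invariant:
$$
\Phi(Y,x)=\tr(YQ(x)),\qquad\mbox{defined for } Y\in P \mbox{ and } YL(x)=0 .
$$
An equivalence with identity linear part adds to $Q$ a term $L(\xi)+XL+LX^\top$, and this does not alter $\Phi$. So $G_L$ acts on $\Phi$ only through its linear action on the pairs $(Y,x)$. We must exclude three situations. The moduli in the first two were found in \cite{BGH} by normalising the germs.

\smallskip
(i) {\em Some non-zero $Y\in P$ has corank at least $4$.} After a perturbation, $Y$ has corank exactly $4$ and, if $\dim P=2$, the pencil $P$ contains an invertible matrix. Then $G_L$ preserves the line $\CC Y$, and hence the space $S=\{x:YL(x)=0\}$.

The skew-symmetric matrices $X$ with $YX=0$ form a copy of $\Sk_4$ orthogonal to $Y$, and $L(S)$ has codimension at most one in it. The Pfaffian of this $\Sk_4$ thus induces on $S$ a quadratic form $q$ of rank at least $4$, which $G_L$ preserves up to a factor. The quadratic form $\Phi(Y,\cdot)$ on $S$ is arbitrary. The ratios of the non-zero roots of $\det(q-t\,\Phi(Y,\cdot))$ are non-constant invariants, so there is no dense orbit.

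\smallskip
(ii) {\em $\dim P=2$ and $s>13$.} After a perturbation, $\Pf$ vanishes on exactly three lines of $P$, so $G_L$ acts on $P$ by scalars. The restriction of $\Phi$ to $P\times\ker L$ is an arbitrary pair of quadratic forms in $n=s-13$ variables, defined up to $\GL_n$. But $n(n+1)>n^2$.

\smallskip
(iii) {\em $\dim P=2$, $s=13$ and $\Pf|_P=0$.} By (i), $Y^\#\ne0$ for every non-zero $Y\in P$. Differentiating $\Pf$ along $P$ shows that $Y^\#$ is orthogonal to $P$. Hence $Y^\#=L(x(Y))$ for a unique quadratic map $x:P\to\CC^{13}$. As $YY^\#=0$, we obtain a binary quintic $\Phi(Y,x(Y))$, defined up to $\GL(P)$. By ($\dagger$), the components of $x(Y)$ span a space containing $a^2$ and $b^2$, for suitable coordinates $a,b$ on $P$. As $Q$ varies, the quintic therefore takes all the values $\ell_1a^4+\ell_2a^2b^2+\ell_3b^4$ with linear $\ell_j$. So it is arbitrary.

\smallskip
Proposition \ref{Pdim} is proved. \qed

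\section{Reduction to suspensions} \label{Sred}

If an operator $R$ is self-adjoint for a skew-symmetric form $\o$, then $\o(R^iu,R^ju)$ equals both $\o(R^ju,R^iu)$ and its negative. Thus
\begin{equation} \label{Eiso}
\o(R^iu,R^ju)=0\qquad\mbox{for all } u,\,i,\,j .
\end{equation}
This isotropy of cyclic subspaces is well known in numerical linear algebra; see, for example, \cite{MW}. We use it in both subsections below.

\subsection{Families in two and three parameters}

\begin{lemma} \label{Lprep}
If $M(0)=0$ and $\Pf\circ L\ne0$, then $M$ is equivalent to a germ $zJ_{2k}+B(y)$, where $(z,y)\in\CC\times\CC^{s-1}$.
\end{lemma}

{\em Proof.} Choose the $z$-axis so that $\Pf\circ L$ does not vanish on it. On this axis $M$ is $z$ times an invertible matrix, so it is equivalent there to $zJ_{2k}$. The tangent space of $zJ_{2k}$ contains all multiples of $z$. Hence the deformation $zJ_{2k}+B$, $B\in\Sk_{2k}$, is versal, and $M$ is induced from it. \qed

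\begin{lemma} \label{Lorth}
Give $\CC^n$, $n\ge4$, its standard quadratic form. A germ $m:(\CC^2,0)\to(\CC^n,0)$ with $dm(0)\ne0$ can be moved into $\CC^4$ by an element of $\SO_n(\O_2)$.
\end{lemma}

{\em Proof.} Let $n\ge5$. The ideal $\mathfrak a$ of the components of $m$ contains a coordinate function $x$, so it is $(x)$ or $(x,y^p)$. The constant vectors $c$ with $\left<c,m\right>\in\mm\mathfrak a$ therefore form a space of dimension at least $n-2>n/2$. Such a space contains a vector $c$ of length one. Correcting $c$ by an element of $\mm\O_2^n$ and rescaling, we get a vector of length one in $\O_2^n$ orthogonal to $m$. Make it the last vector of an orthonormal basis. This moves $m$ into $\CC^{n-1}$, and we conclude by induction. \qed

\begin{lemma} \label{Lsix}
Let $\Lambda$ be $\O_1$ or $\CC$, and let $\o,\beta$ be skew-symmetric forms on $\Lambda^6$, with $\o$ invertible. Then $\Lambda^6$ is the direct sum of two free submodules of rank $3$, each isotropic for both forms.
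\end{lemma}

{\em Proof.} Write $\beta(u,v)=\o(Ru,v)$, so that $R$ is self-adjoint. If $R$ is scalar, a symplectic basis does the job. Otherwise subtract a diagonal entry from $R$ and divide by the largest possible power of the variable. This does not change the common isotropic submodules, and it makes $R(0)$ non-scalar. So there are constant vectors $u,u'$ with $\o(u,u')=0$ and $\o(Ru,u')=1$ at the origin. Put $U=\Lambda u\oplus\Lambda u'$.

By (\ref{Eiso}), the Gram matrix of $\o$ on $u,Ru,u',Ru'$ is the trivial suspension of the matrix $\left(\o(R^iu,R^ju')\right)_{i,j=0,1}$, whose determinant is $-1$ at the origin. Hence
$$
\Lambda^6=U\oplus RU\oplus U',
$$
where $U'$ is the $\o$-orthogonal complement of $U\oplus RU$ and is free of rank $2$. Apply the Smith normal form to the pairing $\o(R^2\,\cdot\,,\cdot)$ between $U$ and $U'$. It gives bases $u_1,u_2$ of $U$ and $w_1,w_2$ of $U'$ with $\o(R^2u_j,w_j)=0$ for $j=1,2$. Thus $w_j$ is $\o$-orthogonal to $u_j$, $Ru_j$ and $R^2u_j$. Together with (\ref{Eiso}), this shows that each of the two submodules $\left<u_j,Ru_j,w_j\right>$ is isotropic for $\o$ and $\beta$. \qed

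\begin{corollary} \label{Clow}
A germ $M$ with $M(0)=0$ satisfying a) or c) is equivalent to a trivial suspension. If it satisfies b), it is equivalent to an intermediate suspension.
\end{corollary}

{\em Proof.} In case a), use Lemma \ref{Lorth} with $n=6$. In case b), Lemma \ref{Lprep} and a shift of $z$ give the form $ze+m(x,y)$ with $m$ orthogonal to $e$. Here $dm(0)\ne0$ because $\rk L\ge2$, and we use Lemma \ref{Lorth} with $n=5$. In case c), Lemma \ref{Lprep} gives $zJ_6+B(y)$, and we apply Lemma \ref{Lsix} to $J_6$ and $B$. \qed

\subsection{Full suspensions}

\begin{definition} {\em
A subspace $\cP\subset\Sq_k$ with basis $Y_1,\dots,Y_c$ is {\em skew-free} if each of the equations $\sum V_jY_j=0$ and $\sum Y_jW_j=0$ has only the zero solution in skew-symmetric matrices.}
\end{definition}

This property is preserved by transposition and by invertible factors on either side.

\begin{lemma} \label{Lfree}
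Every subspace of $\Sq_2$ is skew-free. So is a subspace $\cP\subset\Sq_k$ whose non-zero elements have corank at most one, provided that $\dim\cP\le1$ or that $\cP$ is a pencil containing an invertible matrix.
\end{lemma}

{\em Proof.} By transposition it is enough to treat the first equation. For $k=2$ the $V_j$ are multiples of the invertible matrix $J_2$, and the claim is clear. If $\dim\cP=1$, then $V_1Y_1=0$ gives $\rk V_1\le1$, so $V_1=0$.

For a pencil we may take $Y_1=I$. The eigenspaces of $Y_2$ are then lines, so $Y_2$ has a cyclic vector. Since $V_2Y_2=-V_1$ is skew-symmetric, $Y_2$ is self-adjoint for the form $V_2$. Now (\ref{Eiso}) gives $V_2=0$, and hence $V_1=0$ (cf.\ \cite{TZ}). \qed

Suppose that $\cL$ has a skew-free annihilator $\cP$. Then every linear map $C:\Sk_k\oplus\Sk_k\to\Sq_k$ can be written as
\begin{equation} \label{Ekey}
C(V,W)=\cL(\ell(V,W))+VX+X'W ,
\end{equation}
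with a linear map $\ell$ and constant matrices $X,X'$. Indeed, $\Sq_k/\im\cL=\cP^*$, and we need the maps $V\mapsto VX$ to induce all linear maps $\Sk_k\to\cP^*$. An element $\sum V_j\otimes Y_j$ of $\Sk_k\otimes\cP$ annihilates all of them exactly when $\sum V_jY_j=0$. The argument for $W$ is the same.

To see the meaning of (\ref{Ekey}), consider the tangent space of a full suspension, at any point of its source. The derivatives in $V$ and $W$ give all block-diagonal matrices. Modulo these, an element is determined by its upper right block, and block multiplication shows that $T(\Sfull\cM)$ is generated by
\begin{equation} \label{Etan}
\p\cM/\p x_i,\qquad X\cM,\qquad \cM X,\qquad VX,\qquad XW \qquad (X\in\Sq_k).
\end{equation}
So (\ref{Ekey}) allows us to remove $V$ and $W$ from the upper right block. We do this degree by degree, as in the method of complete transversals \cite{BKP}.

\begin{prop} \label{Psplit}
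Let $M(0)=0$ and $P=\Striv(\cP)$, with $\cP$ skew-free. For every $r$, some equivalence with $A(0)=I$ takes $M$ to a full suspension modulo $\mm^{r+1}$.
\end{prop}

{\em Proof.} The image of $L$ contains all block-diagonal matrices. So in suitable linear coordinates $L=\Sfull\cL$, and $\cL$ has annihilator $\cP$. Suppose that $M$ is a full suspension modulo $\mm^d$, $d\ge2$, and consider its part of degree $d$. The terms of the upper right block that depend on $x$ alone are included in $\cM$. By (\ref{Ekey}), and by (\ref{Etan}) for $\cL$, the rest has the form $L(\xi)+XL+LX^\top$, with $\xi$ of degree $d$ and $X$ of degree $d-1$. The equivalence $({\rm id}+\xi,\,I-X)$ removes it without changing the lower terms. \qed

\begin{corollary} \label{Cfull}
A finitely determined germ $M$ with $M(0)=0$ satisfying d), e) or f) is equivalent to a full suspension.
\end{corollary}

{\em Proof.} A constant congruence puts $P$ inside $\Striv(\Sq_k)$. In case d), the image of $L$ contains a plane on which $\Pf$ is non-degenerate, and $\SO_6$ moves this plane to $\left<e,e'\right>$. In case e), use the normal form of one skew-symmetric matrix. In case f), use Lemma \ref{Lsix} over $\CC$. Since $\Striv$ doubles coranks, the resulting $\cP$ is skew-free by Lemma \ref{Lfree}, and Proposition \ref{Psplit} applies. \qed

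\section{Suspensions of simple families} \label{Sbij}

In this section $\Sigma$ is the suspension in one of the last six rows of the table. The square germs are simple, vanish at the origin and have the dimensions of that row. When $\Sigma$ is full, Theorem \ref{TBT}(ii) and Lemma \ref{Lfree} show that
\begin{equation} \label{Ehyp}
\cP \mbox{ is skew-free, and either } k\le3 \mbox{ or } \dim\cP\le1 .
\end{equation}

\subsection{Simplicity}

\begin{prop} \label{Psimple}
If $\cM$ is simple, then so is $\Sigma\cM$.
\end{prop}

{\em Proof.} {\em Full suspensions.} Let $\cM_\l$ be a miniversal deformation of $\cM$, and put $M_\l=\Sfull\cM_\l$. Identity (\ref{Ekey}) expresses the surjectivity of a linear map depending on $\cL$. It therefore holds with $d\cM_\l(x)$ in place of $\cL$ for small $(x,\l)$, and $\ell,X,X'$ can be chosen holomorphic in $(x,\l)$. By (\ref{Etan}), at every point near the origin $TM_\l$ contains all multiples of the entries of $V$ and $W$.

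At the origin, this identifies the quotient by $TM_0$ with the quotient by $T\cM$. So $\tau(M_0)=\tau(\cM)$, and $M_\l$ is a miniversal deformation. At a point with $(V,W)\ne0$, it shows that the germ of $M_\l$ has $\tau=0$. Such a germ is equivalent to a direct sum of a submersion and some $J_{2l}$, so it is determined by its matrix corank. At a point with $V=W=0$, the germ of $M_\l$ is the full suspension of a germ of $\cM_\l$. These fall into finitely many classes by Lemma \ref{Lsus}(i). Thus (S2) holds.

\smallskip
{\em Trivial and intermediate suspensions.} Here $\cs=2$, and the Pfaffian of $\Sigma\cM$ is $\pm\det\cM$ or $z^2-\det\cM$. By Theorem \ref{TBT}(i), it is a simple function singularity. The Pfaffians of nearby germs therefore belong to finitely many contact classes, all invertible, non-singular or of type $A$, $D$ or $E$ \cite{AGV}.

Write a nearby germ, up to equivalence, as $M'\oplus J_{2l}$ with $M'(0)=0$. If $M'$ has size at most $2$, it is determined by its Pfaffian. Otherwise, by Remark \ref{RADE} and Corollary \ref{Clow}, it is a suspension of a two-parameter square germ. The determinant of that germ has one of finitely many types $A_\mu,D_\mu,E_\mu$. Corollary \ref{CGK} leaves finitely many classes for it. \qed

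\subsection{Injectivity}

An equivalence between two suspensions need not respect their blocks, so the next statement requires an argument. For full suspensions we use maximal tori in the symmetry group of a germ, in the spirit of J\"anich \cite{J} and Wall \cite{W}.

\begin{prop} \label{Pinj}
If $\Sigma\cM_1$ and $\Sigma\cM_2$ are $\Sk$-equivalent, then $\cM_1$ and $\cM_2$ are $\Sq^\top$-equivalent.
\end{prop}

{\em Proof.} Put $M_j=\Sigma\cM_j$.

\smallskip
{\em Trivial suspensions.} After a change of coordinates in $\cM_2$, the two matrices $\cM_j\oplus\cM_j^\top$ have isomorphic cokernels. The Krull--Schmidt theorem holds for finitely generated modules over the Henselian ring $\O_2$ \cite[Chapter 1]{LW}. By the remarks preceding Corollary \ref{CGK}, $\cM_2$ is therefore obtained from $\cM_1$ by transposing some of its indecomposable blocks. As $k\le3$, at most one block is larger than $1\times1$. So $\cM_2$ is equivalent to $\cM_1$ or to $\cM_1^\top$.

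\smallskip
{\em Full suspensions.} Choose $r\ge1$ so that $\cM_1$ is $r$-determined, and work with $r$-jets throughout. Let $g$ take $M_1$ to $M_2$. The matrices $D_t=tI_k\oplus t^{-1}I_k$, together with the maps $(x,V,W)\mapsto(x,t^2V,t^{-2}W)$, form a one-parameter group $\theta$ of equivalences fixing every full suspension. It is enough to make $g$ commute with $\theta$. For then $g$ preserves the subspace $V=W=0$ and its matrix is block-diagonal there, so it restricts to an $\Sq$-equivalence of the $r$-jets of $\cM_1$ and $\cM_2$.

Let $L$ and $P$ be the linear part and the annihilator of $M_1$. Let $H$ be the group of equivalences $(\f,A)$ that fix $M_1$ and for which $d\f(0)$ is the identity on $\ker L$. The homomorphism $\pi(\f,A)=A(0)$ has a unipotent kernel on $H$. Put
$$
K=\{a\in\GL_{2k}:\ a^\top Ya=Y \mbox{ for all } Y\in P\}.
$$
Whenever $g'$ takes $M_1$ to a full suspension, the group $g'^{-1}\theta g'$ lies in $H$, and $\pi$ maps it into $K$. For $a\in K$, the germ $aM_1a^\top$ has annihilator $P$, so Proposition \ref{Psplit} provides such a $g'$ with $\pi(g')=a$. Hence
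\begin{equation} \label{Econj}
a^{-1}D_t\,a\in\pi(H)\qquad\mbox{for all } a\in K,\ t\in\CC^* .
\end{equation}

Put $\theta'=g^{-1}\theta g$. We may conjugate $\theta'$ in $H$, by multiplying $g$ by an element of $H$. We may also invert it, by transposing $\cM_2$. Our aim is to reach $\theta'=\theta$. Maximal tori of a linear algebraic group are conjugate \cite{Bo}, so we first make $\theta'$ commute with $\theta$. The signs of the weights of $\pi\theta$ and $\pi\theta'$ then give a splitting
$$
\CC^{2k}=E_{++}\oplus E_{--}\oplus E_{+-}\oplus E_{-+},\qquad \dim E_{+-}=\dim E_{-+}=b .
$$
Inverting $\theta'$ if necessary, we have $b\le k/2$.

Both tori lie in $K$, so the forms $Y\in P$ pair $E_{++}$ only with $E_{--}$, and $E_{+-}$ only with $E_{-+}$. By (\ref{Ehyp}), either $b\le1$ or $\dim P\le1$. So there are bases $u_j$ of $E_{+-}$ and $v_j$ of $E_{-+}$ in which the second pairing is diagonal for all $Y\in P$. Consequently $K$ contains the group $\SL_2$ of each plane $\left<u_j,v_j\right>$. The elementary matrices of such a group are commutators of $D_t$ with elementary matrices, so by (\ref{Econj}) the whole group lies in $\pi(H)$. In particular, $\pi(H)$ contains the map $u_j\mapsto v_j$, $v_j\mapsto-u_j$ (for all $j$), which conjugates $\pi\theta'$ to $\pi\theta$.

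We may thus assume $\pi\theta'=\pi\theta$. Then $\theta$ and $\theta'$ are maximal tori in the inverse image of the torus $\{D_t\}$ in $H$. They are conjugate by an element of $\ker\pi$, and this last conjugation gives $\theta'=\theta$.

\smallskip
{\em Intermediate suspensions.} We reduce to the full case by Witt's reflection argument. Let $M_2\circ\f=u\,gM_1$, where $u$ is a unit and $g\in\SO_6(\O_3)$. Both $e'$ and $ge'$ are orthogonal to $M_2\circ\f$. Since $\Pf(ge'+e')+\Pf(ge'-e')=4$, one of these two summands is a unit. The reflection in the corresponding vector fixes $M_2\circ\f$ and sends $ge'$ to $\pm e'$. Composing $g$ with it, and then with the reflection in $e'$, we may assume $ge'=\pm e'$. Now
$$
M_2\circ\f\pm uwe'=u\,g(M_1+we'),
$$
so the full suspensions of $\cM_1$ and $\cM_2$ are equivalent. \qed

\subsection{Proof of Theorem \ref{Tmain}}

The rows $s=1$ and $k=1$ were settled in Section \ref{Scor}. By Proposition \ref{Pdim}, any other pair $(k,s)$ admitting a simple germ belongs to one of the remaining rows. In each of them, the suspension is defined on $\Sq^\top$-classes by Lemma \ref{Lsus}(i). It sends simple classes to simple classes by Proposition \ref{Psimple}, and it is injective on them by Proposition \ref{Pinj}.

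Conversely, a simple skew-symmetric germ satisfies one of the conditions a)--f). By Corollaries \ref{Clow} and \ref{Cfull}, it is equivalent to a suspension $\Sigma\cM$ of the type prescribed by its row. The germ $\cM$ is simple by Lemma \ref{Lsus}(ii). Hence the suspension is also surjective. \qed

\end{document}
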